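\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title[Large gaps between directions in planar quasicrystals]
{An elementary proof of the asymptotics of large gaps between directions in certain planar quasicrystals}
\author{Claude}
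\date{Autonomous unpublished manuscript}

\begin{abstract}
Hammarhjelm, Str\"ombergsson and Yu found the tail of the limiting distribution of gaps between directions in planar cut-and-project sets defined over a real quadratic field. Their proof integrates over the cusps of a homogeneous space. We give a short proof which stays in the point set itself: large gaps lie at the ends of empty strips, and these strips can be counted. For convex windows this also improves the error term from $O(s^{-5/2}\sqrt{\log s})$ to $O(s^{-3}\log s)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Directions and their gaps}
Let $\cP\subset\R^2$ be locally finite, and let $N(R)$ be the number of $p\in\cP$ with $0<|p|\le R$. The directions $\hat p:=p/|p|$ of these points form a finite subset $D_R$ of the unit circle. By a \emph{gap} we mean one of the open arcs into which $D_R$ divides the circle. The \emph{limiting gap distribution function} of $\cP$ is
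\begin{equation}\label{Fdef}
F(s):=\lim_{R\to\infty}\frac{\#\{\text{gaps of length at least }2\pi s/N(R)\}}{N(R)}\qquad(s>0),
\end{equation}
provided that the limit exists.

For $\Z^2$ the limit was computed by Boca, Cobeli and Zaharescu \cite{BCZ}, and general lattices and their translates were treated by Marklof and Str\"ombergsson \cite{MS10}. Baake, G\"otze, Huck and Jakobi \cite{BGHJ} studied vertex sets of aperiodic tilings numerically, after which the existence of $F$ for regular cut-and-project sets was established in \cite{MS15}. The behavior of $F(s)$ for large $s$ was determined by Hammarhjelm \cite{H} for one quasicrystal with an octagonal window, and by Hammarhjelm, Str\"ombergsson and Yu \cite{HSY} for the class described next. Our purpose is to give a simpler proof of the main theorem of \cite{HSY}.

\subsection{Cut-and-project sets over real quadratic fields}
Let $K\subset\R$ be a real quadratic field, with ring of integers $\cO_K$, discriminant $\Delta_K$, fundamental unit $\lambda>1$ and Dedekind zeta function $\zeta_K$. We write $\alpha'$ for the conjugate of $\alpha\in K$, and conjugate vectors coordinatewise. The lattice $\cL_K:=\{(p,p'):p\in\cO_K^2\}\subset\R^4$ and a \emph{window} $\cW\subset\R^2$ define the cut-and-project set
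\[
\cP=\cP(\cW,\cL_K):=\{p\in\cO_K^2: p'\in\cW\}.
\]
Our standing assumption, the same as in \cite{HSY}, is that
\begin{equation}\label{Wass}
\cW\text{ is bounded and open,}\qquad 0\in\cW,\qquad \partial\cW\text{ has Lebesgue measure zero.}
\end{equation}
Up to linear maps, this class contains vertex sets of Ammann--Beenker, G\"ahler's shield and T\"ubingen triangle tilings; see \cite[Sec.~1.5]{HSY}.

\begin{thm}[{\cite[Cor.~3]{MS15}}]\label{exist}
For $\cP=\cP(\cW,\cL_K)$ with $\cW$ as in \eqref{Wass}, the limit \eqref{Fdef} exists for every $s>0$.
\end{thm}

This result rests on Ratner's theorems. We use it only so that $F$ is defined: our estimates are proved for the upper and lower limits in \eqref{Fdef}.

\subsection{Main result}
Put $G(s):=\int_s^\infty F(t)\dd t$.

\begin{thm}\label{main}
Let $K$ be any real quadratic field, let $\cW$ satisfy \eqref{Wass}, and let $\cP=\cP(\cW,\cL_K)$. There is a constant $a_\cP>0$ such that, as $s\to\infty$,
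\begin{equation}\label{main1}
F(s)\sim a_\cP s^{-2}\qquad\text{and}\qquad G(s)\sim a_\cP s^{-1}.
\end{equation}
If $\cW$ is convex, then
\begin{equation}\label{main2}
F(s)=a_\cP s^{-2}+O(s^{-3}\log s)\qquad\text{and}\qquad G(s)=a_\cP s^{-1}+O(s^{-2}\log s).
\end{equation}
\end{thm}

This is the theorem of \cite[Sec.~1.3]{HSY}, except that the error term for $F$ obtained there is $O(s^{-5/2}\sqrt{\log s})$.

\subsection{The constant $a_\cP$}
Fix integral ideals $I_1,\dots,I_\kappa$ representing the ideal classes of $K$. Write $x\wedge y:=x_1y_2-x_2y_1$ and $\cA:=\{y\in\R^2:1\le|y|<\lambda\}$. For $y\in\R^2\setminus\{0\}$ let
\begin{equation}\label{alphadef}
\alpha_i(y):=\min\{\alpha\in I_i:\alpha>0,\ \alpha'\in y\wedge\cW\}.
\end{equation}
The proof gives
\begin{equation}\label{aP}
a_\cP=\frac{\Area(\cW)}{2\Delta_K^2\zeta_K(2)}\sum_{i=1}^\kappa\Nr(I_i)^{-2}\int_\cA\alpha_i(y)^2\dd y,
\end{equation}
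where $\Nr$ is the absolute norm.

\begin{remark}
Since $\alpha_i(\lambda'y)=\lambda\alpha_i(y)$, the measure $\alpha_i(y)^2\dd y$ is invariant under $y\mapsto\lambda'y$. Thus the integral over $\cA$ is half the integral over $\lambda^{-2}<|y|\le1$. Writing the latter in polar coordinates, with $|y|^{-1}$ as radial variable, turns \eqref{aP} into the formula of \cite[Sec.~3.1]{HSY}. For its evaluation in examples we refer to that paper.
\end{remark}

\subsection{The method, and earlier work}
The proofs in \cite{H,HSY} start from a formula for $G(s)$ as a Haar measure in $\mathrm{SL}_2(\cO_K)\backslash\mathrm{SL}_2(\R)^2$. They use reduction theory and Siegel's volume formula, and estimate six-dimensional integrals in Iwasawa coordinates. The asymptotics of $F$ are then recovered from those of $G$ by interpolation, with a loss in the error term.

We use none of these steps, and count the gaps directly. Alongside each $K$-rational line through the origin runs a strip free of points of $\cP$, which we call a corridor. A corridor of width $d$ creates a gap of length at least $d/R$ at each of its two ends, and counting corridors by width gives the main term. Conversely, every long gap lies at an end of a corridor. Unless the points of $\cP$ on the far wall of the corridor are sparse, it is the only long gap there and its length is close to $d/R$. This gives the error term.

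Several ingredients come from \cite{H,HSY}: the idea of treating a dense row of points as a solid line, the function \eqref{alphadef}, the elementary Lemma~\ref{box}, and the control of errors by chords of $\cW$, including the convexity estimate in Section~\ref{deduce}. We prove all that we need of them. Summing over corridors is a familiar way to find the tail of the free path length in the periodic Lorentz gas; see Bleher \cite{Bl} and Dettmann \cite{De}. Empty strips in cut-and-project sets appear in \cite{KSS,ASW}. Lemma~\ref{count} is a variant of Schanuel's count of points of bounded height \cite{Sch}, Lemma~\ref{flat} is a case of Khinchin's flatness theorem \cite{Kh}, and Lemma~\ref{short} uses the classical mediant argument for Farey fractions.

\section{Preliminaries}

Let $\cB_t\subset\R^2$ be the open disc of radius $t$ about the origin, and fix $r>0$ with
\[
\cB_r\subset\cW\subset\cB_{1/r}.
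\]
Unless we say otherwise, the constants $C_1,C_2,\dots$ and those implied by $O$, $\ll$ and $\asymp$ depend only on $K$, the ideals $I_i$, and $r$. This uniformity in $\cW$ is used in Section~\ref{conclude}.

\subsection{Ideals as lattices}
For a nonzero fractional ideal $I$, the set $\{(\beta,\beta'):\beta\in I\}$ is a lattice in $\R^2$ of covolume $\Delta_K^{1/2}\Nr(I)$. For $v\in K^2\setminus\{0\}$ let $I_v$ be the fractional ideal generated by the coordinates of $v$. Taking the norm of a nonzero coordinate shows that
\begin{equation}\label{norm}
|v|\,|v'|\ge\Nr(I_v).
\end{equation}

\begin{lem}\label{box}
For each nonzero fractional ideal $I$ there is $C(I)>0$ with the following property. If $J_1,J_2$ are bounded open intervals whose lengths satisfy $|J_1||J_2|\ge C(I)$, then some $\beta\in I$ has $\beta\in J_1$ and $\beta'\in J_2$.
\end{lem}

\begin{proof}
For some $q$, the lattice of $I$ meets every open square of side $q$. The lattice is invariant under $\operatorname{diag}(\lambda,\lambda')$, a power of which maps $J_1\times J_2$ to a rectangle of the same area with side ratio in $[\lambda^{-1},\lambda]$. So $C(I)=\lambda q^2$ works.
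\end{proof}

\subsection{Counting primitive vectors}
We call $f:\R^2\to\R_{\ge0}$ \emph{Riemann integrable} if it is bounded, has bounded support, and is continuous almost everywhere.

\begin{lem}\label{count}
For such an $f$ and a nonzero ideal $I\subset\cO_K$,
\begin{equation}\label{count1}
\lim_{T\to\infty}\frac{\#\{v\in I\times I:0<|v|\le Tf(v')\}}{\pi T^2}=\frac1{\Delta_K\Nr(I)^2}\int_{\R^2}f(y)^2\dd y.
\end{equation}
If only the vectors with $I_v=I$ are counted, the limit is divided by $\zeta_K(2)$.
\end{lem}

\begin{proof}
Write $T=u\lambda^{4n}$ with $n\in\Z$ and $1\le u<\lambda^4$. The bijection $v\mapsto\lambda^{-2n}v$ of $I\times I$ shows that we are counting the points of the lattice $\{(v,v'):v\in I\times I\}$ in $\lambda^{2n}\Omega_u$, where
\[
\Omega_u:=\{(x,y)\in\R^2\times\R^2:0<|x|\le uf(y)\}.
\]
The lattice has covolume $\Delta_K\Nr(I)^2$, and $\Omega_u$ is bounded and Jordan measurable, of volume $\pi u^2\int f^2$. Hence for fixed $u$ the count, divided by $\lambda^{8n}$, tends to volume divided by covolume as $n\to\infty$. The convergence is uniform for $u\in[1,\lambda^4]$, since the count is monotone in $u$ and the limit is continuous. This proves \eqref{count1}.

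By M\"obius inversion, the count with $I_v=I$ is the sum over nonzero integral ideals $\fa$ of $\mu(\fa)$ times the count for $\fa I$. By \eqref{norm}, distinct points of the lattice for $\fa I$ are at least $\Nr(\fa)^{1/2}$ apart. So this lattice has $O_f(T^2\Nr(\fa)^{-2})$ nonzero points in a ball of radius $O_f(T^{1/2})$ about the origin. We may therefore pass to the limit term by term, and $\sum_\fa\mu(\fa)\Nr(\fa)^{-2}=\zeta_K(2)^{-1}$.
\end{proof}

Taking $I=\cO_K$ and $f=1_\cW$ gives the well-known formula
\begin{equation}\label{density}
N(R)\sim c_\cP\pi R^2,\qquad c_\cP:=\Area(\cW)/\Delta_K.
\end{equation}

\subsection{Convex sets avoiding $\cP$}

\begin{lem}\label{flat}
Let $S\subset\R^2$ be a bounded open convex set with $0\in\overline S$ and $S\cap\cP=\emptyset$. Then there is a nonzero $w\in\cO_K^2$ with $|w'|\ll1$ and $|w\wedge x|\ll1$ for all $x\in\overline S$.
\end{lem}

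\begin{proof}
The convex set $\cC:=S\times\cB_r$ misses $\cL_K$. By the flatness theorem, there is a nonzero linear form $\psi$ on $\R^4$, integer valued on $\cL_K$, whose oscillation on $\cC$ is bounded by an absolute constant.

We recall the standard proof. By John's theorem \cite{Jo} we may choose the Euclidean norm on $\R^4$ so that $\cC$ lies between concentric balls of radii $1$ and $4$. Let independent lattice vectors $b_1,\dots,b_4$ attain the successive minima $t_1\le\dots\le t_4$. Every point is within $2t_4$ of the lattice, so $t_4\ge\frac12$. The lattice lies on equally spaced translates of $H:=\operatorname{span}(b_1,b_2,b_3)$, with spacing $\delta\ge\operatorname{covol}(\cL_K)/(t_1t_2t_3)$. Minkowski's second theorem \cite[Ch.~VIII]{Ca} says that $t_1t_2t_3t_4\asymp\operatorname{covol}(\cL_K)$, so $\delta\gg1$. Now let $\psi$ be the signed distance to $H$, divided by $\delta$.

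Since the dual of $\cO_K$ under the trace form is $\Delta_K^{-1/2}\cO_K$, we have
\[
\psi(x,y)=\Delta_K^{-1/2}(w\wedge x-w'\wedge y)
\]
for some nonzero $w\in\cO_K^2$. As $0\in\overline\cC$, we get $|\psi|\ll1$ on $\overline\cC$. The two bounds follow on setting $x=0$ and $y=0$ in turn.
\end{proof}

\section{Asymptotics of $F(s)$}

\subsection{A more precise statement}
For $y\ne0$ and $a\in\R$, let $\ell(y,a)$ be the line $\{z\in\R^2:y\wedge z=a\}$. It is parallel to $y$, at distance $|a|/|y|$ from the origin.

In each $I_i$ fix $\gamma_i>0$ with $|\gamma_i'|<r$, for instance a positive element times a high power of $\lambda$. For $y\in\cA$ we have $(-r,r)\subset y\wedge\cW\subset(-\lambda/r,\lambda/r)$. So the minimum in \eqref{alphadef} exists and belongs to the finite set
\[
\Lambda:=\{\alpha\in\cO_K:0<\alpha\le\max\nolimits_j\gamma_j,\ |\alpha'|<\lambda/r\}.
\]
In particular $\alpha_i(y)\asymp1$ on $\cA$. By definition, the line $\ell(y,\alpha_i(y)')$ meets $\cW$. Let $\rho_i(y)$ be the length of the longest open segment in the intersection, so that $0<\rho_i(y)\le2/r$. Both $\alpha_i$ and $\rho_i$ are measurable, because $\cW$ is open. Put
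\[
E(s):=\sum_{i=1}^\kappa\int_\cA\min\Bigl(1,\frac1{s\rho_i(y)}\Bigr)\dd y.
\]

\begin{thm}\label{precise}
Let $\cW$ satisfy \eqref{Wass}, and define $a_\cP$ by \eqref{aP}. For all sufficiently large $s$,
\[
0\le F(s)-a_\cP s^{-2}\ll s^{-2}E(s).
\]
\end{thm}

\subsection{Proof of Theorem \ref{main} from Theorem \ref{precise}}\label{deduce}
Clearly $a_\cP>0$. Since $\rho_i>0$, bounded convergence gives $E(s)\to0$, and so $F(s)\sim a_\cP s^{-2}$.

Now let $\cW$ be convex. Fix $\alpha\in\Lambda$ and a unit vector $e$, and let $y=te$ with $1\le t<\lambda$. Then $\ell(y,\alpha')=\ell(\pm e,h)$, where $h=|\alpha'|/t$ and the sign is that of $\alpha'$. This line meets $\cW$ only if $h<h_0:=\sup(\pm e\wedge\cW)$, and $h_0\le1/r$. The set $\cW$ contains an open triangle of height $h_0$ on the relevant side of the diameter $\R e\cap\cB_r$, with that diameter as base. Hence for $h<h_0$ the chord has length at least $2r(1-h/h_0)\gg h_0-h$. Also $t\dd t\asymp|\mathrm dh|$. Integrating over $e$ and summing over $\alpha\in\Lambda$, we obtain for $s\ge2$
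\[
E(s)\ll\int_0^{1/r}\min\Bigl(1,\frac1{su}\Bigr)\dd u\ll\frac{\log s}s.
\]
This proves the estimate for $F$ in \eqref{main2}. Both statements about $G$ follow by integration. \qed

\subsection{Corridors}
The rest of the paper proves Theorem~\ref{precise}. We assume throughout that $R\ge R_0$ and $L\ge L_0$, where $R_0$ and $L_0$ are large constants, depending only on $K$, the $I_i$ and $r$. A gap is \emph{long} if its length is at least $L/R^2$, and $M(R,L)$ denotes the number of long gaps. Since $\cP$ contains $(\pm\gamma_1,0)$ and $(0,\pm\gamma_1)$, no gap is longer than $\pi/2$.

We label the $K$-rational directions by the set
\[
\cV:=\{v\in\cO_K^2: v'\in\cA,\ I_v\in\{I_1,\dots,I_\kappa\}\}.
\]
Every ray from the origin through a nonzero point of $K^2$ contains exactly one element of $\cV$. Indeed, the condition on $I_v$ can be met by scaling, and fixes $v$ up to a power of $\lambda$; the condition $v'\in\cA$ fixes that power. Note that $\cV=-\cV$, and that $|v|>1/\lambda$ for $v\in\cV$ by \eqref{norm}.

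\begin{lem}\label{row}
There is a constant $C_1$ such that the following holds for all $v\in\cV$ and $\alpha\in I_v$. If $\Sigma_1\subset\ell(v,\alpha)$ and $\Sigma_2\subset\ell(v',\alpha')$ are open segments with $|\Sigma_1||\Sigma_2|\ge C_1|v|$, then some $p\in\cO_K^2$ has $p\in\Sigma_1$ and $p'\in\Sigma_2$.
\end{lem}

\begin{proof}
As $I_v=v\wedge\cO_K^2$, there is $p_0\in\cO_K^2$ with $v\wedge p_0=\alpha$, and then $v'\wedge p_0'=\alpha'$. Take $p=p_0+\beta v$ with $\beta\in I_v^{-1}$. The two requirements confine $\beta$ and $\beta'$ to intervals of lengths $|\Sigma_1|/|v|$ and $|\Sigma_2|/|v'|$. By Lemma~\ref{box}, $C_1=\lambda\max_iC(I_i^{-1})$ works.
\end{proof}

For $v\in\cV$ with $I_v=I_i$, the \emph{corridor} of $v$ is the strip $\{x\in\R^2:0<v\wedge x<\alpha_i(v')\}$, and its \emph{wall} is the line $\ell(v,\alpha_i(v'))$. Its width is
\[
d(v):=\alpha_i(v')/|v|\asymp1/|v|.
\]
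In particular $d(v)\ll1$, and we may assume $d(v)\le R/2$. If $p\in\cP$, then $v\wedge p\in I_i$ and $(v\wedge p)'\in v'\wedge\cW$. So by \eqref{alphadef} the corridor contains no point of $\cP$. A point of the closed disc of radius $R$ at angle $\phi\in(0,\pi)$ from $v$ is within $R\sin\phi$ of the line $\R v$. Hence, with angles measured counterclockwise from $v$,
\begin{equation}\label{empty}
D_R\text{ misses the arcs }\bigl(0,d(v)/R\bigr)\text{ and }\bigl(\pi-d(v)/R,\pi\bigr).
\end{equation}
On the other hand, Lemma~\ref{row} shows that
\begin{equation}\label{wall}
\text{every open segment of the wall of length }C_1|v|/\rho_i(v')\text{ contains a point of }\cP.
\end{equation}

Call $v\in\cV$ \emph{short} if $|v|\le rR/(2C_1)$.

\begin{lem}\label{short}
If $v$ is short, then $\hat v\in D_R$. No gap has directions of short vectors at both of its endpoints.
\end{lem}

\begin{proof}
Apply Lemma~\ref{row} with $\alpha=0$, $\Sigma_1=\{t\hat v:0<t<R/2\}$ and $\Sigma_2=\R v'\cap\cB_{r/2}$. It gives $p\in\cO_K^2$ with $\hat p=\hat v$, $|p|<R/2$ and $|p'|<r/2$. In particular $p\in\cP$. If $p$ and $q$ were such points for the two endpoints of a gap, then $p+q$ would belong to $\cP\cap\cB_R$ and have its direction inside the gap.
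\end{proof}

\subsection{The main term}
Extend $\alpha_i|_\cA$ by zero to $\R^2$, keeping the name $\alpha_i$. For $f:\R^2\to\R_{\ge0}$ write
\[
n_i(T,f):=\#\{v\in\cO_K^2:0<|v|\le Tf(v'),\ I_v=I_i\}.
\]

\begin{lem}\label{lower}
We have $M(R,L)\ge2\sum_{i=1}^\kappa n_i(R/L,\alpha_i)$.
\end{lem}

\begin{proof}
The sum counts the $v\in\cV$ with $d(v)\ge L/R$. For these, $|v|\ll R/L$, so $v$ and $-v$ are short and $\pm\hat v\in D_R$. Orient the circle counterclockwise. By \eqref{empty}, the gap starting at $\hat v$ and the gap ending at $-\hat v$ are long. Different $v$ have different directions, and by Lemma~\ref{short} no gap arises in both ways.
\end{proof}

\subsection{The error term}
Let $C_2$ be a constant, to be fixed in the next proof. We say that a gap is \emph{attached to the front end} of the corridor of $v$ if, in angles measured counterclockwise from $v$, it is an arc $(\phi_1,\phi_2)$ with
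\begin{equation}\label{attached}
0\le\phi_1<\phi_2\le\frac{C_2}{R|v|}.
\end{equation}
It is \emph{attached to the rear end} if the same holds in angles measured clockwise from $-v$.

\begin{lem}\label{locate}
For a suitable $C_2$, every long gap is attached to an end of some corridor.
\end{lem}

\begin{proof}
Let $S$ be the open sector of radius $R$ over the gap, and take $w$ from Lemma~\ref{flat}. Write $w=\beta v$ with $v\in\cV$ and $\beta\in K$. Then $|\beta'|\le|w'|\ll1$ and $|\beta\beta'|=\Nr(I_w)/\Nr(I_v)\gg1$, so $|\beta|\gg1$. Thus $|v\wedge x|\ll1$ on $\overline S$. In other words, the angle $\phi$ from $v$ to any direction in the gap satisfies
\[
|\sin\phi|\ll\frac1{R|v|}\ll\frac1R.
\]
As $R$ is large and the gap is connected, the whole gap is close to $\hat v$ or to $-\hat v$. After replacing $v$ by $-v$ if necessary, we have $|\phi|\le C_2/(R|v|)$ throughout the gap, for a constant $C_2$.

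Since the gap is long, this forces $|v|\le2C_2R/L$. So $v$ is short, $\hat v\in D_R$, and the gap lies on one side of $\hat v$. It is therefore attached to the front end of the corridor of $v$ or to the rear end of the corridor of $-v$.
\end{proof}

Put $m_i(y):=\min(1,1/(L\rho_i(y)))$ for $y\in\cA$, and $m_i(y):=0$ otherwise.

\begin{lem}\label{upper}
There is a constant $C_3$ such that
\[
M(R,L)\le2\sum_{i=1}^\kappa\sum_{k=1}^\infty n_i(R/L,f_{i,k}),\qquad\text{where}\quad
f_{i,k}:=\begin{cases}\alpha_i+C_3m_i&\text{if }k=1,\\ C_3m_i/k&\text{if }k\ge2.\end{cases}
\]
\end{lem}

\begin{proof}
Let $v\in\cV$ with $I_v=I_i$, and suppose that at least $k\ge1$ long gaps are attached to one end of its corridor. By Lemma~\ref{locate} it suffices to show that
\begin{equation}\label{goal}
|v|\le(R/L)f_{i,k}(v').
\end{equation}
Write $d=d(v)$ and $\rho=\rho_i(v')$. Let $(\phi_1,\phi_2)$ be any of these gaps, as in \eqref{attached}, and put $\phi_*:=\max(\phi_1,\arcsin(d/R))$. If $\phi_*<\phi_2$, the rays with angles in $(\phi_*,\phi_2)$ meet the wall inside $\cB_R$. They cut from it an open segment which is free of points of $\cP$ and has length
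\[
d(\cot\phi_*-\cot\phi_2)\ge d(\phi_2-\phi_*)/\phi_2^2.
\]
By \eqref{wall}, \eqref{attached} and $d|v|\gg1$, it follows that
\[
\phi_2-\phi_*\le\frac{C_1|v|\phi_2^2}{d\rho}\ll\frac1{\rho R^2}.
\]
This bound is trivial if $\phi_*\ge\phi_2$. Since $\arcsin(d/R)=d/R+O(R^{-3})$ and $\rho\ll1$, there is a constant $C_4\ge1$ such that
\begin{equation}\label{key}
\phi_2-\max(\phi_1,d/R)\le\eta\,\frac L{R^2},\qquad\text{where }\eta:=\frac{C_4}{L\rho}.
\end{equation}

Suppose first that $\eta\le\frac12$, so that $\eta=C_4m_i(v')$. As $\phi_2-\phi_1\ge L/R^2$, \eqref{key} forces $\phi_1<d/R$, and then $\phi_1=0$ by \eqref{empty}. Hence $k=1$. Moreover \eqref{key} now gives $d/R\ge(1-\eta)L/R^2$, and so
\[
|v|\le\frac RL\cdot\frac{\alpha_i(v')}{1-\eta}\le\frac RL\,\alpha_i(v')\bigl(1+2C_4m_i(v')\bigr).
\]

Suppose next that $\eta>\frac12$, so that $m_i(v')\ge1/(2C_4)$. The $k$ gaps are disjoint, so \eqref{attached} gives $kL/R^2\le C_2/(R|v|)$. Thus
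\[
|v|\le\frac RL\cdot\frac{C_2}k\le\frac RL\cdot\frac{2C_2C_4m_i(v')}k.
\]
In both cases \eqref{goal} holds with $C_3=2C_4\max(C_2,\max\Lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{precise}}\label{conclude}
Put
\[
b:=\frac{4a_\cP}{c_\cP}=\frac2{\Delta_K\zeta_K(2)}\sum_{i=1}^\kappa\Nr(I_i)^{-2}\int_\cA\alpha_i(y)^2\dd y.
\]
We claim that, with a constant $C_5$, every $L\ge L_0$ satisfies
\begin{equation}\label{sandwich}
\frac b{L^2}\le\liminf_{R\to\infty}\frac{M(R,L)}{\pi R^2}\le\limsup_{R\to\infty}\frac{M(R,L)}{\pi R^2}\le\frac{b+C_5E(L)}{L^2}.
\end{equation}

Assume first that $\cW$ is a union of finitely many distinct open discs. For almost every $y\in\cA$, none of the finitely many lines $\ell(y,\alpha')$, $\alpha\in\Lambda$, is tangent to one of the boundary circles or passes through a common point of two of them. Indeed, each ray from the origin contains only finitely many exceptional $y$. Near any other interior point of $\cA$, the function $\alpha_i$ is constant and $\rho_i$ is continuous. Thus $\alpha_i$ and all $f_{i,k}$ are Riemann integrable.

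The lower bound in \eqref{sandwich} now follows from Lemmas~\ref{lower} and~\ref{count}. For the upper bound, note that $n_i(T,1_\cA)\ll T^2$ for all $T>0$, by Lemma~\ref{count} and because $n_i(T,1_\cA)=0$ for $T\le1/\lambda$. Since $f_{i,k}\ll k^{-1}1_\cA$, we get $n_i(T,f_{i,k})\ll T^2/k^2$. So Lemma~\ref{count} may be applied term by term in Lemma~\ref{upper}. The upper bound follows, because $\sum_kf_{i,k}^2=\alpha_i^2+O(m_i)$ and $\sum_i\int m_i=E(L)$.

A general $\cW$ is the union of an increasing sequence $\cB_r=\cW_1\subset\cW_2\subset\cdots$ of finite unions of open discs. We mark the objects belonging to $\cW_j$ by a superscript $(j)$. They satisfy \eqref{sandwich} with the same $L_0$ and $C_5$. Every compact subset of $\cW$ lies in $\cW_j$ for large $j$. Hence for each $y\in\cA$ we have $\alpha_i^{(j)}(y)=\alpha_i(y)$ for large $j$, and $\rho_i^{(j)}(y)\to\rho_i(y)$. By bounded convergence, $b^{(j)}\to b$ and $E^{(j)}(L)\to E(L)$. Adding one point to a point set splits at most one gap in two, and so changes the number of long gaps by at most one. Therefore, by \eqref{density},
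\[
\limsup_{R\to\infty}\frac{|M(R,L)-M^{(j)}(R,L)|}{\pi R^2}\le\lim_{R\to\infty}\frac{N(R)-N^{(j)}(R)}{\pi R^2}=\frac{\Area(\cW\setminus\cW_j)}{\Delta_K}.
\]
Letting $j\to\infty$ proves \eqref{sandwich} for $\cW$.

Finally, the numerator in \eqref{Fdef} is $M(R,L_R)$ with $L_R:=2\pi sR^2/N(R)$, and $L_R\to L:=2s/c_\cP$ by \eqref{density}. The function $M(R,\cdot)$ is monotone, and the outer terms of \eqref{sandwich} are continuous in $L$. So whenever $L>L_0$ we obtain
\[
0\le F(s)-\frac b{c_\cP L^2}\le\frac{C_5E(L)}{c_\cP L^2}.
\]
Here $b/(c_\cP L^2)=a_\cP s^{-2}$. Also $c_\cP\asymp1$, so that $L\asymp s$ and $E(L)\asymp E(s)$. This proves Theorem~\ref{precise}, and with it Theorem~\ref{main}. \qed

\end{document}
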